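\documentclass[aps,pra,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}

\newcommand{\bra}[1]{\langle {#1} |}
\newcommand{\ket}[1]{| {#1} \rangle}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\e}[1]{\mathsf{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Logically consistent classical communication without causal order\\ can simulate all separable operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Separable operations are the standard mathematical relaxation of local operations and classical communication (LOCC). Akibue, Owari, Kato and Murao identified them with local operations linked by classical communication without causal order. That communication, however, is normalized only for specially chosen local operations and leads to paradoxes for others. Paradox-free classical communication has been known to implement only special separable operations beyond LOCC, and none for two parties. We show that it implements all of them, for any number of parties, once each party may spread its input over several isolated laboratories. The implementation is exact apart from a flagged failure. The failure probability is independent of the input and can be made arbitrarily small with a number of laboratories that depends only on the dimension and the number of parties. A two-qubit example shows that the failure cannot always be removed. We also show that two parties gain nothing over LOCC if the communication must stay consistent when each of them passes messages along a sequence of its own laboratories.
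\end{abstract}

\maketitle

\section{Introduction}

A joint quantum operation can be nonlocal even though it creates no entanglement. The best known example is the measurement of nine orthogonal product states of two qutrits, which cannot be implemented, or even approximated arbitrarily well, by {\it local operations and classical communication} (LOCC) \cite{9state}. It belongs to the {\it separable operations} (SEP), the channels that have product Kraus operators. SEP is widely used to bound the power of LOCC \cite{CLMOW}, but its definition does not say what resource it represents.

Akibue, Owari, Kato and Murao \cite{AOKM} proposed that the resource is classical communication without causal order. They linked the classical inputs and outputs of local operations by an arbitrary conditional probability distribution, and proved that the resulting class of channels, LOCC*, equals SEP. The link has to give normalized probabilities only for the local operations actually used. It can be taken to be a loop in which each party receives the output of the other. If one party then copies its input and the other alters it, a grandfather paradox occurs. A link that is normalized for {\it all} local operations is called a {\it logically consistent classical process} \cite{OFC,BW}. For two parties with one laboratory each, such processes give only mixtures of one-way LOCC, the class LOCC** of Ref.~\cite{AOKM}.

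Later work recovered part of SEP without paradoxes, using the fact that consistent processes can violate causal order among three or more laboratories \cite{BFW,BW}. Akibue found a tripartite operation beyond LOCC of this kind \cite{thesis}. Kunjwal and Baumeler measured the SHIFT basis and a family of multiqubit product bases \cite{KB}. The most general result known to us is that of Dourdent {\it et al.} \cite{Dourdent}: deterministic consistent processes, or {\it process functions}, correspond to the {\it unambiguous} product bases, in which each local vector belongs to a unique local basis (see also Refs.~\cite{DK,VDK}). These works assign one laboratory to each party. They do not reach general separable channels, and they give nothing beyond LOCC for two parties. The nine states have served as the standard example of what consistent processes cannot measure \cite{KB,Dourdent}.

In this paper, we show that logical consistency costs only an arbitrarily small failure probability. We let a party encode its input into several laboratories, which stay isolated while they communicate through the process, and decode their systems afterwards. Encoding and decoding are local to the party, so they are free operations in LOCC. Different parties share no entanglement and exchange no quantum systems. We call the resulting class LOCP, for {\it local operations and a classical process}.

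Our first and main result is that LOCP implements every separable operation, of any number of parties, exactly up to a flagged failure of any prescribed probability $\delta>0$. Hence the closure of LOCP is SEP. The processes in this general construction are stochastic, but the nine states are distinguished perfectly by a process function. Our second result is that some two-qubit separable operations do not admit $\delta=0$, so the closure is necessary. Our third result explains why the laboratories must be isolated. If the laboratories of each of two parties form a sequence with memory, as in Ref.~\cite{AOKM}, then consistency reduces any number of rounds to LOCC.

Section~\ref{sec:form} defines LOCP, and Secs.~\ref{sec:SEP}, \ref{sec:star} and \ref{sec:multi} present the three results in turn. Section~\ref{sec:concl} concludes. The two longer proofs are in the appendices.

\section{Formulation of LOCP}
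\label{sec:form}

All Hilbert spaces are finite dimensional, and all alphabets and sets of laboratories are finite. A {\it laboratory} $t$ receives one classical input $i_t$ and then returns one classical output $o_t$. We write $i$ and $o$ for the strings of all inputs and outputs. Following Refs.~\cite{OFC,BW}, a {\it classical process} is an array $w(i|o)\geq0$ such that
\begin{equation}
\sum_{i,o}w(i|o)\prod_t q_t(o_t|i_t)=1
\label{eq:consistent}
\end{equation}
for all conditional probability distributions $q_t$. Choosing constant outputs shows that $w$ is itself a conditional probability distribution. It is a process function if $i$ is a function of $o$. A laboratory with only one possible output merely receives a message, and we call it an {\it exit laboratory}.

Consider parties $p=1,\dots,r$, each owning some of the laboratories. Party $p$ applies an encoding channel $\mathcal{C}^p$ to its quantum input, which produces one system for each of its laboratories and a memory. Laboratory $t$ applies a quantum instrument $\{\mathcal{I}^t_{o_t|i_t}\}_{o_t}$ to its own system. Finally, the party applies a decoding channel to all its systems, chosen according to the inputs $i^p$ and outputs $o^p$ of its own laboratories. The local operation of the party is thus
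\begin{equation}
\mathcal{A}^p_{o^p|i^p}=\mathcal{D}^p_{i^p,o^p}\circ\Big(\bigotimes_{t\in p}\mathcal{I}^t_{o_t|i_t}\otimes\mathrm{id}\Big)\circ\mathcal{C}^p .
\label{eq:local}
\end{equation}
We define LOCP as the set of maps
\begin{equation}
\mathcal{M}=\sum_{i,o}w(i|o)\bigotimes_{p=1}^r\mathcal{A}^p_{o^p|i^p},
\label{eq:LOCP}
\end{equation}
where $w$ is a classical process. LOCC* consists of the trace-preserving maps of the form \eqref{eq:LOCP} with arbitrary instruments $\mathcal{A}^p$ and an arbitrary conditional distribution $w$. LOCP contains finite-round LOCC, because a party can teleport its system from one laboratory to the next while the process relays the corrections.

It is useful to test Eq.~\eqref{eq:consistent} on more general behaviors. A {\it box} is a conditional distribution $\omega(o|i)$ that is no-signaling, meaning that $\sum_{o_t}\omega(o|i)$ is independent of $i_t$ for every $t$. A real array $X(i,o)$ defines the function
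\begin{equation}
\e{X}(\omega)=\sum_{i,o}X(i,o)\,\omega(o|i)
\end{equation}
on boxes, which we call its {\it effect}. Different arrays can have the same effect. We write $\e{X}\leq\e{Y}$ if the inequality holds on every box. The product of effects on disjoint sets of laboratories is defined by the tensor product of their arrays. An effect on a subset of the laboratories is identified with its product with the constant effect $1$ on the rest.

The next lemma collects standard facts. The correspondence in part (a) was pointed out in Ref.~\cite{EWC}; see also Ref.~\cite{Leitherer}.

\begin{lemma}
\label{lem:effects}
(a) A nonnegative array is a classical process if and only if its effect is $1$.
(b) An effect satisfies $\e{X}\geq0$ if and only if it has a nonnegative array.
(c) On disjoint sets of laboratories, a product of nonnegative effects is nonnegative, and $\pm\e{X}\leq\e{X}'$, $\pm\e{Y}\leq\e{Y}'$ imply $\pm\e{X}\e{Y}\leq\e{X}'\e{Y}'$.
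\end{lemma}

\begin{proof}
Let $U_t$ be the space of real arrays $q(o_t|i_t)$ whose sum over $o_t$ is independent of $i_t$. Boxes are the nonnegative normalized elements of $U=\bigotimes_tU_t$. Adding a large multiple of the uniform distribution shows that $U_t$ is spanned by conditional distributions, so $U$ is spanned by product boxes. Effects are therefore linear functionals on $U$, and their products are well defined. An effect equal to $1$ on product boxes is the normalization functional on $U$, which proves (a). By Farkas' lemma, the dual of the cone $U\cap\{\omega\geq0\}$ is $U^\perp+\{X\geq0\}$, which proves (b). The first claim of (c) follows from (b). The second follows from
$2(\e{X}'\e{Y}'-\e{X}\e{Y})=(\e{X}'-\e{X})(\e{Y}'+\e{Y})+(\e{X}'+\e{X})(\e{Y}'-\e{Y})$
and the same identity with $-\e{X}$ in place of $\e{X}$.
\end{proof}

For any input state $\rho$, the numbers $\tr[(\bigotimes_p\mathcal{A}^p_{o^p|i^p})(\rho)]$ form a box. By Lemma~\ref{lem:effects}(a), the map \eqref{eq:LOCP} is trace preserving for {\it every} choice of encodings, instruments and decodings. It is also a sum of products of completely positive (CP) maps, so $\mathrm{LOCP}\subseteq\mathrm{SEP}$.

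\section{LOCP and SEP}
\label{sec:SEP}

We begin with an example in which two parties go beyond LOCC.

{\bf Example:} The nine states of Ref.~\cite{9state} are
\begin{equation}
\ket{0}\ket{0\pm1},\qquad\ket{0\pm1}\ket{2},\qquad\ket{2}\ket{1\pm2},\qquad\ket{1\pm2}\ket{0},\qquad\ket{1}\ket{1},
\end{equation}
where $\ket{a\pm b}=(\ket{a}\pm\ket{b})/\sqrt2$. Let both parties apply the isometry
\begin{equation}
\ket0\mapsto\ket{10},\qquad\ket1\mapsto\ket{00},\qquad\ket2\mapsto\ket{01}.
\label{eq:embed}
\end{equation}
Alice gives her two qubits to laboratories 1 and 3, and Bob gives his to laboratories 2 and 4. Up to signs, the states become
\begin{equation}
\ket{1{\pm}00},\qquad\ket{{\pm}001},\qquad\ket{001{\pm}},\qquad\ket{01{\pm}0},\qquad\ket{0000}.
\label{eq:encoded}
\end{equation}
Each laboratory measures in the basis $\{\ket0,\ket1\}$ on input $0$ and in the basis $\{\ket+,\ket-\}$ on input $1$. The inputs are
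\begin{equation}
i_t=o_{t-1}(1-o_{t+1})(1-o_{t+2}),
\label{eq:AGB}
\end{equation}
with indices modulo 4, and the string $o$ is sent to an exit laboratory of each party.

The inputs are all $0$ except on the four disjoint sets of outputs ${*}001$, $1{*}00$, $01{*}0$ and $001{*}$, where the starred laboratory receives $1$. When Eq.~\eqref{eq:consistent} is summed over one of these sets, the starred laboratory drops out whatever its input. The total is therefore the same as for constant inputs, namely $1$. Each state in Eq.~\eqref{eq:encoded} produces its own string $o$ with certainty, so both parties identify the state.

The process \eqref{eq:AGB} is due to Ara\'ujo, Gu\'erin and Baumeler \cite{AGB}, and the four-qubit basis that it measures appears in Ref.~\cite{KB}. What we add is that the local isometries \eqref{eq:embed} carry the nine states into this basis. The idea extends to every tiling of a product basis.

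\begin{proposition}
\label{prop:tiles}
Let nonempty sets $T_k^1\times\cdots\times T_k^r$ partition the labels of a computational product basis, and let $\Pi_k$ be the corresponding projectors. The channel $\rho\mapsto\sum_k\Pi_k\rho\Pi_k\otimes(\ket{k}\bra{k})^{\otimes r}$ is in LOCP and can be implemented with a process function.
\end{proposition}

\begin{proof}
Party $p$ keeps $\ket{x}$ in its memory and coherently writes the bit $z_{pk}=\ind{x\in T^p_k}$ into a laboratory $(p,k)$, for each $k$. Here $\ind{\cdot}$ is the indicator. On input $0$ a laboratory measures and outputs its bit. On input $1$ it does nothing and outputs $0$.

Let $C_k$ be the set of strings with $z_{pk}=1$ for all $p$, and $z_{pl}=0$ whenever $T^p_l\cap T^p_k=\emptyset$. Two different tiles are disjoint in some coordinate, so the sets $C_k$ are disjoint. If $o\in C_k$, the process sends $0$ to the laboratories whose bits are fixed in $C_k$, sends $1$ to the others, and sends $k$ to the exit laboratories. Otherwise it sends $0$ everywhere. Consistency follows as in the example.

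An encoded basis vector has its string in $C_k$ exactly when it belongs to tile $k$. Hence the branch $k$ acts as $\Pi_k$ on the encoded space, and the other branches vanish. The decoders undo the encoding.
\end{proof}

A general separable operation has no such orthogonality structure, and needs a different construction. We say that a protocol implements $\mathcal{M}$ {\it with failure probability $\delta$} if all parties obtain the same flag, ``success'' or ``failure'', and the CP map associated with success is exactly $(1-\delta)\mathcal{M}$.

\begin{theorem}
\label{thm:main}
Let $\mathcal{M}$ be a separable operation of $r$ parties whose input dimensions are at most $D=3^n$, with $n\geq1$. For every $\delta\in(0,1)$, an LOCP protocol with $12rD^{2r}+5$ laboratories per party implements $\mathcal{M}$ with failure probability $\delta$. Consequently,
\begin{equation}
\overline{\mathrm{LOCP}}=\mathrm{SEP}.
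\end{equation}
\end{theorem}

The last equation follows from the first statement, since SEP is closed and discarding the flags leaves a channel within diamond distance $2\delta$ of $\mathcal{M}$. The alphabets and the systems in the laboratories grow as $\delta$ decreases, but the number of laboratories does not.

The proof is given in Appendix~\ref{app:main}, and its idea is the following. A party can apply a Kraus operator by teleporting its input into a program state and post-selecting the Bell outcome \cite{NC}. If we rescale the weights of the post-selected events, we get a nonnegative array that produces $\mathcal{M}$. Its effect is $1$ on the intended behavior of the laboratories but exceeds $1$ on others, which is the defect of LOCC*.

We remove the defect by multiplying the array by the acceptance weights of two tests that do not disturb the input. One uses an erasure code to check that the outcome of a Weyl observable does not depend on what is measured with it. The other checks the unused program states. Together they force {\it any} box to give the Kraus branches weights that are nearly linear in the corresponding POVM elements. Trace preservation of $\mathcal{M}$ then bounds the total weight by a number arbitrarily close to $1$. After a slight rescaling, Lemma~\ref{lem:effects} completes the array to a classical process, and the added events are the failure branch.

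Theorem~\ref{thm:main} gives an operational meaning to bounds obtained by optimizing over SEP. The maximum of any continuous figure of merit over SEP is its supremum over LOCP. Any set of states that a separable measurement distinguishes perfectly can be distinguished in LOCP without error and with an arbitrarily small probability of an inconclusive result. If $\mathcal{M}$ lies outside the closure of LOCC and $\delta$ is small, the process cannot be a mixture of adaptive causal orderings of the laboratories, because such a mixture gives LOCC.

\section{LOCP and LOCC*}
\label{sec:star}

Since LOCC* equals SEP \cite{AOKM}, it is the closure of LOCP. We now show that the two classes differ, so Theorem~\ref{thm:main} cannot be extended to $\delta=0$ with any number of laboratories.

Let $Z$ be the qubit Pauli operator. For $\theta\in[1,2]$, define the positive semidefinite operators
\begin{equation}
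\begin{aligned}
X_1&=\I-Z,& X_2&=\theta\I+Z,& X_3&=4\I+Z,\\
Y_1&=4\I-Z,\quad& Y_2&=(3-\theta)\I-Z,\quad& Y_3&=\I+Z,
\end{aligned}
\end{equation}
and the weights $(\tau_1,\tau_2,\tau_3)=(4-\theta,\,5,\,1+\theta)/(20+15\theta-5\theta^2)$. Expanding in $\I$ and $Z$ gives $\sum_k\tau_kX_k\otimes Y_k=\I$. Therefore
\begin{equation}
\mathcal{M}_\theta(\rho)=\sum_{k=1}^3\tau_k\sqrt{X_k\otimes Y_k}\,\rho\,\sqrt{X_k\otimes Y_k}\otimes\ket{k}\bra{k}\otimes\ket{k}\bra{k}
\end{equation}
is a separable operation in which each party obtains a copy of $k$.

\begin{theorem}
\label{thm:exact}
$\mathcal{M}_\theta$ belongs to LOCP for at most countably many $\theta$. In particular, LOCP is a proper subset of LOCC*.
\end{theorem}

\begin{proof}
Suppose that a protocol implements $\mathcal{M}_\theta$. Let $\alpha$ and $\beta$ denote the inputs and outputs of Alice's and Bob's laboratories, respectively. Let $\mathcal{A}_{\alpha k}$ be Alice's CP map for $\alpha$ followed by the projection of her label onto $\ket{k}$, and define $\mathcal{B}_{\beta l}$ likewise. The map $\sum_{\alpha,\beta}w_{\alpha\beta}\,\mathcal{A}_{\alpha k}\otimes\mathcal{B}_{\beta l}$ is zero for $k\neq l$ and has a single Kraus operator for $k=l$. Hence every nonzero term has $k=l$, and the POVM elements of its two factors are positive multiples of $X_k$ and $Y_k$.

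Define the {\it pattern} of the protocol as the list of its laboratories and alphabet sizes, together with the positions of the nonzero entries of $w_{\alpha\beta}$, $\mathcal{A}_{\alpha k}$ and $\mathcal{B}_{\beta l}$. There are countably many patterns, so it suffices to show that protocols for $\theta\neq\theta'$ cannot share one.

Suppose they do. Combine the process and Alice's operation for $\theta$ with Bob's operation for $\theta'$. The result is trace preserving by logical consistency, and its nonzero terms are in the same positions as before. Thus
\begin{equation}
\sum_{k=1}^3t_k\,X_k(\theta)\otimes Y_k(\theta')=\I
\end{equation}
for some $t_k\geq0$. The coefficients of $Z\otimes Z$, $\I\otimes Z$ and $Z\otimes\I$ give
\begin{equation}
t_1-t_2+t_3=0,\qquad -t_1-\theta t_2+4t_3=0,\qquad -4t_1+(3-\theta')t_2+t_3=0 .
\end{equation}
Three times the first equation, minus the second, plus the third is $(\theta-\theta')t_2=0$. So $t_2=0$, and then $t_1=t_3=0$, a contradiction.
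\end{proof}

\section{LOCP and multi-round classical processes}
\label{sec:multi}

In the multi-round formulation of Ref.~\cite{AOKM}, each party performs a sequence of instruments connected by a quantum memory. The behaviors available to a party then include all {\it sequential} ones,
\begin{equation}
q(o_1,o_2,\dots|i_1,i_2,\dots)=\prod_tq_t(o_t|i_1,o_1,\dots,i_{t-1},o_{t-1},i_t).
\end{equation}
We call an array $w\geq0$ for two parties {\it sequentially consistent} if
\begin{equation}
\sum_{i,o}w(i|o)\,q_A(o^A|i^A)\,q_B(o^B|i^B)=1
\label{eq:seq}
\end{equation}
for all sequential $q_A$ and $q_B$. This is the classical case of the multi-round process matrices of Ref.~\cite{HO}. It is a stronger requirement than Eq.~\eqref{eq:consistent}, since the laboratories of one party may now signal to each other outside the process.

\begin{theorem}
\label{thm:seq}
For two parties and any finite number of rounds, sequences of local instruments linked by a sequentially consistent array implement exactly the finite-round LOCC operations.
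\end{theorem}

Appendix~\ref{app:seq} proves this by showing that every such array is a mixture of adaptive causal orderings of the rounds. The case of one round is known \cite{OFC,AOKM}. For two parties, additional laboratories therefore do not help by themselves. With memory between them, consistent classical communication gives LOCC. With isolated laboratories, it gives a dense subset of SEP.

\section{Conclusion}
\label{sec:concl}

We have shown that the separable operations are the closure of the operations implementable by local operations and logically consistent classical communication. This keeps the interpretation of SEP proposed in Ref.~\cite{AOKM} and removes its paradoxes. It also extends the reach of consistent processes from special multipartite examples to all separable channels, including bipartite ones. The construction needs a small failure probability and several isolated laboratories per party. Theorem~\ref{thm:exact} shows that the failure is unavoidable in general, and Theorem~\ref{thm:seq} shows that two parties can use neither single laboratories nor sequences with memory instead.

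Two questions remain open. We have not shown that the processes of Theorem~\ref{thm:main} can be chosen as mixtures of process functions, which form a smaller set \cite{BW}. Our deterministic constructions are the example and Proposition~\ref{prop:tiles}. We also do not know whether the number of laboratories can be made independent of the dimension.

\appendix

\section{Construction of a classical process for a separable operation}
\label{app:main}

In this appendix, we prove Theorem~\ref{thm:main}. The proof uses several known tools. These are the three-qutrit erasure code \cite{CGL}, program states \cite{NC} with a choice among many copies as in port-based teleportation \cite{IH}, and linear state estimation from mutually unbiased bases \cite{WF,HKP}. Changing one input at a time is a standard argument for no-signaling devices \cite{BHK,KRR}. Testing all but one randomly chosen block is a standard method of verification \cite{BHK,HM}.

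\subsection{Notation}

We may assume that every input space is $\mathbb{C}^D$. Otherwise, we embed the inputs in $\mathbb{C}^D$ and precede $\mathcal{M}$ by local channels that invert the embeddings. Write
\begin{equation}
\mathcal{M}(\rho)=\sum_{k=1}^K\lambda_k\Big(\bigotimes_pA^p_k\Big)\rho\Big(\bigotimes_pA^p_k\Big)^\dagger,
\end{equation}
where $\lambda_k>0$ and each $E^p_k=A_k^{p\dagger}A^p_k$ has unit trace. Trace preservation gives
\begin{equation}
\sum_k\lambda_k\bigotimes_pE^p_k=\I,\qquad\sum_k\lambda_k=D^r .
\label{eq:TP}
\end{equation}

Let $\zeta=e^{2\pi\mathrm{i}/3}$. On $\nu$ qutrits, the Weyl operator with label $u=(u_1,u_2)\in\mathbb{F}_3^\nu\times\mathbb{F}_3^\nu$ is
\begin{equation}
W_u\ket{x}=\zeta^{\,u_2\cdot x-u_1\cdot u_2}\ket{x+u_1}.
\end{equation}
With $[u,v]=u_2\cdot v_1-u_1\cdot v_2$, and a bar for complex conjugation, we have
\begin{equation}
W_uW_v=\zeta^{-[u,v]}W_{u+v},\qquad W_uW_vW_u^\dagger=\zeta^{[u,v]}W_v,\qquad\overline{W}_u=W_{(u_1,-u_2)} .
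\end{equation}
A {\it context} is a $\nu$-dimensional subspace $L$ on which $[\cdot,\cdot]$ vanishes. Measuring $L$ means jointly measuring the $W_u$ with $u\in L$. The outcome is a linear functional $s\in L^*$, for which $W_u$ has the value $\zeta^{s(u)}$.

For $\nu=n$, there are $D+1$ contexts $\Lambda_0,\dots,\Lambda_D$ such that every nonzero label lies in exactly one of them. To obtain them, identify $\mathbb{F}_3^{2n}$ with $\mathbb{F}_D^2$ so that $[u,v]$ is the field trace of $u_2v_1-u_1v_2$, and take the lines through the origin. Let $P_{b,s}$ be the rank-one projector for outcome $s$ of $\Lambda_b$, and put
\begin{equation}
Q_{b,s}=(D+1)P_{b,s}-\I,\qquad\tr\,Q_{b,s}=1 .
\end{equation}
The Bell states are $\ket{\Phi_v}=(W_v\otimes\I)\sum_x\ket{x}\ket{x}/\sqrt D$. They satisfy
\begin{equation}
(W_u\otimes\overline{W}_u)\ket{\Phi_v}=\zeta^{[u,v]}\ket{\Phi_v},
\label{eq:bell}
\end{equation}
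so the Bell measurement is the measurement of a context.

If the inputs are drawn from a distribution $\pi(i)$ and $h(i,o)$ is a real function, then $\langle h\rangle$ denotes the effect with array $\pi(i)h(i,o)$. Its value on a box is the expectation of $h$. Inequalities between effects always refer to {\it all} boxes. We use the word {\it prescribed} for the particular quantum operations of our protocol.

\subsection{Proof of Theorem \ref{thm:main}}

Steps 1 and 2 specify the local operations. Steps 3 and 4 construct a nonnegative array and bound its effect. Step 5 completes the array to a process and evaluates the joint operation.

\bigskip
\noindent{\it Step 1: Changing the context of three laboratories}
\medskip

Encode $\nu$ qutrits into three shares by the isometry
\begin{equation}
V\ket{x}=3^{-\nu/2}\sum_{z\in\mathbb{F}_3^\nu}\ket{z}\ket{z+x}\ket{z-x}.
\end{equation}
Direct substitution, with arithmetic modulo 3, gives
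\begin{equation}
(\overline{W}_u\otimes\overline{W}_u\otimes\overline{W}_u)V=V,\qquad
(\I\otimes\overline{W}_u\otimes\overline{W}_{-u})V=VW_u .
\label{eq:code}
\end{equation}
A {\it block} consists of three laboratories $t=1,2,3$. Each receives a context $L_t$ and returns $s_t\in L_t^*$. We fix a basis of every context, so that the output alphabet is $\mathbb{F}_3^\nu$. The prescribed operation of laboratory $t$ is to measure the $\overline{W}_u$, $u\in L_t$, on its share.

When all three inputs equal $L$, we call $s_2-s_3$ the {\it logical outcome}. By the second identity in Eq.~\eqref{eq:code}, its POVM on the encoded system is that of measuring $L$. For arbitrary inputs, define the effect
\begin{equation}
\e{F}(L_1,L_2,L_3)=\big\langle\ind{s_1+s_2+s_3\neq0\text{ on }L_1\cap L_2\cap L_3}\big\rangle .
\end{equation}
We regard it as the probability of failing a test. By the first identity in Eq.~\eqref{eq:code}, the prescribed operations never fail this test, whatever state is encoded.

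\begin{lemma}
\label{lem:context}
Let $L,L'$ be contexts, and let $h$ be a function on $(L\cap L')^*$ with values in a real interval of length $\Delta$. Let $\langle h\rangle_L$ be the expectation of $h$ on the restricted logical outcome when all inputs are $L$. Then
\begin{equation}
\pm\big(\langle h\rangle_L-\langle h\rangle_{L'}\big)\leq\Delta\big[\e{F}(L',L,L)+\e{F}(L',L',L)+\e{F}(L',L',L')\big].
\label{eq:hybrid}
\end{equation}
\end{lemma}

\begin{proof}
Restrict all outputs to $L\cap L'$. If $s_1+s_2+s_3=0$, then $s_2-s_3=s_3-s_1=s_1-s_2$ modulo 3.

Start from the expectation of $h(s_2-s_3)$ with inputs $(L,L,L)$. By no-signaling, it is unchanged when the inputs become $(L',L,L)$. Replacing the function by $h(s_3-s_1)$ changes it by at most $\Delta\,\e{F}(L',L,L)$. The new function does not involve laboratory 2, so we can pass to the inputs $(L',L',L)$. Replacing it by $h(s_1-s_2)$ costs at most $\Delta\,\e{F}(L',L',L)$. We can now pass to $(L',L',L')$, and return to $h(s_2-s_3)$ at a cost of at most $\Delta\,\e{F}(L',L',L')$.
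\end{proof}

\bigskip
\noindent{\it Step 2: The local operations}
\medskip

Set $N=4rD^{2r}+1$. Let $M$ be a positive integer, to be chosen in Step 5, and put $\eta=M^{-1/4}$. Each party has an {\it entry laboratory}, $N$ blocks and an exit laboratory. This makes $3N+2=12rD^{2r}+5$ laboratories. We omit the index $p$ until Step 4.

In each block, the party encodes by $V$ the following registers of dimension $D$, so that $\nu=n(1+KM)$.
\begin{itemize}
\item One {\it port}. It is in the state $\ket{\Phi_0}$ with a partner register held by the entry laboratory.
\item One {\it program} $(k,m)$ for each $k\leq K$ and $m\leq M$. It is the first factor of the unit vector $\sum_x\ket{x}\otimes A_k\ket{x}$, and the second factor is kept in the memory. The reduced state of the program is $\overline{E}_k$.
\end{itemize}

The entry laboratory also holds the party's input. On receiving $j\in\{1,\dots,N\}$, it measures the input and the partner of port $j$ in the Bell basis, and returns $y$ if it finds $\ket{\Phi_{-y}}$. The Kraus operator from the input to port $j$ is then $W_y/D$.

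The exit laboratory receives either a triple $(j,k,m)$ or the message ``failure''. In the first case, the decoder reports success, outputs the memory register belonging to program $(k,m)$ of block $j$, and discards the rest. In the second case, it reports failure and outputs a fixed state.

We use two kinds of contexts for a block. Let $\sigma=(\sigma_{km})$ assign a number in $\{0,\dots,D\}$ to every program.
\begin{itemize}
\item The {\it product context} $R(b,\sigma)$ measures the port with $\{P_{b,s}\}_s$, and each program $(k,m)$ with $\{\overline{P}_{\sigma_{km},x}\}_x$. Its logical outcome consists of $s$ and the values $x_{km}$.
\item The {\it Bell context} $B(k,m,\sigma)$ measures the port and program $(k,m)$ in the Bell basis, with outcome $v$, and measures the other programs as above. It does not depend on $\sigma_{km}$.
\end{itemize}

\bigskip
\noindent{\it Step 3: Comparing post-selected teleportation with a linear estimator}
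\medskip

Define the observed and the ideal frequencies of the program outcomes by
\begin{equation}
f(k,b,x)=\frac1M\sum_{m=1}^M\ind{\sigma_{km}=b,\ x_{km}=x},\qquad
f^\star(k,b,x)=\frac{\tr(E_kP_{b,x})}{D+1}.
\end{equation}
Let $f^{km}$ be $f$ with the term of program $(k,m)$ left out. It is defined in the Bell context as well. The acceptance weight of a frequency vector is
\begin{equation}
c(f)=\max\{0,\ 1-\|f-f^\star\|_1/\eta\},
\end{equation}
where the norm sums over all $(k,b,x)$. We have
\begin{equation}
|c(f)-c(f^{km})|\leq\frac1{M\eta},\qquad c(f)\,\|f-f^\star\|_1\leq\eta .
\label{eq:soft}
\end{equation}

Fix a block $j$, and give the entry laboratory the input $j$. For $s\in\Lambda_b^*$, let $s_y\in\Lambda_b^*$ be the functional $u\mapsto s(u)-[u,y]$. We define two effects on the entry laboratory and the block:
\begin{align}
\e{G}_k&=\big\langle D\,\ind{v=y}\,c(f^{km})\big\rangle&&\text{with $m,\sigma$ uniform and all three inputs $B(k,m,\sigma)$},\label{eq:G}\\
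\e{H}_k&=\big\langle\tr(E_kQ_{b,s_y})\,c(f)\big\rangle&&\text{with $b,\sigma$ uniform and all three inputs $R(b,\sigma)$}.\label{eq:H}
\end{align}
The effect $\e{G}_k$ will implement $A_k$, while $\e{H}_k$ is used only in the analysis. Both lie between $-D$ and $D$, and $\e{G}_k\geq0$.

We also define a test on the block alone. Draw $m$ and $\sigma$ uniformly, and put
\begin{equation}
L=B(k,m,\sigma),\qquad L'=R(\sigma_{km},\sigma).
\label{eq:pair}
\end{equation}
Then perform one of the three tests on the right of Eq.~\eqref{eq:hybrid}, chosen uniformly. Let $\e{F}_k$ be the effect of failing.

\begin{lemma}
\label{lem:linear}
With $\epsilon=D(D+1)\big(\eta+\frac{1}{M\eta}\big)$, we have $\pm(\e{G}_k-\e{H}_k)\leq\epsilon+3(D+1)\e{F}_k$.
\end{lemma}

\begin{proof}
The zero label lies in all $D+1$ subspaces $\Lambda_b$, and any other label lies in exactly one. Hence
\begin{equation}
D\,\ind{v=y}=\frac1{D+1}\sum_{b=0}^D\big((D+1)\ind{v-y\in\Lambda_b}-1\big).
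\end{equation}
Neither the Bell context nor $f^{km}$ depends on $\sigma_{km}$, so we can use $\sigma_{km}$ as the averaged variable $b$. This gives
\begin{equation}
\e{G}_k=\big\langle\big((D+1)\chi-1\big)c(f^{km})\big\rangle,\qquad\chi=\ind{v-y\in\Lambda_{\sigma_{km}}}.
\label{eq:Gchi}
\end{equation}
A context is its own orthogonal complement for $[\cdot,\cdot]$. By Eq.~\eqref{eq:bell}, $\chi=1$ therefore means that $W_u\otimes\overline{W}_u$, acting on the port and program $(k,m)$, has the value $\zeta^{[u,y]}$ for every $u\in\Lambda_{\sigma_{km}}$.

These observables, and those measured on the other programs, belong to both contexts in Eq.~\eqref{eq:pair}. For fixed $m$, $\sigma$ and $y$, the function in Eq.~\eqref{eq:Gchi} is thus a function on $(L\cap L')^*$ with values in $[-1,D]$. In the product context, $W_u\otimes\overline{W}_u$ has the value $\zeta^{s(u)-x_{km}(u)}$, so there $\chi=\ind{x_{km}=s_y}$.

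Apply Lemma~\ref{lem:context} for each $m$, $\sigma$ and $y$. Multiply by the effect of the entry laboratory returning $y$, sum over $y$, and average over $m$ and $\sigma$. By Lemma~\ref{lem:effects}(c),
\begin{equation}
\pm(\e{G}_k-\e{G}'_k)\leq3(D+1)\e{F}_k,
\label{eq:GG}
\end{equation}
where $\e{G}'_k$ is the expectation \eqref{eq:Gchi} taken with the inputs $R(\sigma_{km},\sigma)$.

Next, draw $b$ uniformly and insert the factor $(D+1)\ind{\sigma_{km}=b}$. This expresses $\e{G}'_k$ with the same input distribution as $\e{H}_k$:
\begin{align}
\e{G}'_k&=\Big\langle\frac1M\sum_mg(\sigma_{km},x_{km})\,c(f^{km})\Big\rangle,\label{eq:Gprime}\\
g(b',x)&=(D+1)\ind{b'=b}\big((D+1)\ind{x=s_y}-1\big).
\end{align}
Note that $|g|\leq D(D+1)$. By Eq.~\eqref{eq:soft}, replacing every $c(f^{km})$ by $c(f)$ changes the function in Eq.~\eqref{eq:Gprime} by at most $D(D+1)/(M\eta)$. It then equals $c(f)\sum_{b',x}f(k,b',x)g(b',x)$. Replacing $f$ by $f^\star$ inside this sum changes it by at most $D(D+1)\eta$, again by Eq.~\eqref{eq:soft}. Finally,
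\begin{equation}
\sum_{b',x}f^\star(k,b',x)g(b',x)=(D+1)\tr(E_kP_{b,s_y})-1=\tr(E_kQ_{b,s_y}).
\end{equation}
These estimates hold for all inputs and outputs, so $\pm(\e{G}'_k-\e{H}_k)\leq\epsilon$. Together with Eq.~\eqref{eq:GG}, this proves the lemma.
\end{proof}

\bigskip
\noindent{\it Step 4: Bounding the total weight on every box}
\medskip

We now write $\e{G}^p_{kj}$, $\e{H}^p_{kj}$ and $\e{F}^p_{kj}$ for the effects of party $p$ and block $j$. In Eq.~\eqref{eq:H}, the input distribution, the weight $c$ and the matrix $Q$ are all independent of $k$. Denote the last two by $c^p$ and $Q^p$ for party $p$. Equation~\eqref{eq:TP} and $\tr\,Q^p=1$ give
\begin{equation}
\sum_k\lambda_k\prod_p\e{H}^p_{kj}
=\Big\langle\tr\Big[\Big(\sum_k\lambda_k\bigotimes_pE^p_k\Big)\bigotimes_pQ^p\Big]\prod_pc^p\Big\rangle
=\Big\langle\prod_pc^p\Big\rangle\leq1 .
\label{eq:Hsum}
\end{equation}
Replace the factors $\e{G}$ by $\e{H}$ one party at a time. Lemmas~\ref{lem:effects}(c) and \ref{lem:linear} yield
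\begin{equation}
\prod_p\e{G}^p_{kj}-\prod_p\e{H}^p_{kj}\leq D^{r-1}\sum_p\big(\epsilon+3(D+1)\e{F}^p_{kj}\big).
\label{eq:telescope}
\end{equation}
Define
\begin{equation}
\e{F}_j=\sum_{p,k}\frac{\lambda_k}{rD^r}\,\e{F}^p_{kj},\qquad\gamma=rD^{2r-1}\epsilon .
\end{equation}
The coefficients sum to $1$, so $\e{F}_j$ is the probability of failing a randomly chosen test. It satisfies $0\leq\e{F}_j\leq1$ and involves only the blocks numbered $j$. Since $D\geq3$, we have $3r(D+1)D^{2r-1}\leq N-1$. Equations~\eqref{eq:Hsum} and \eqref{eq:telescope} therefore imply
\begin{equation}
\sum_k\lambda_k\prod_p\e{G}^p_{kj}\leq1+\gamma+(N-1)\e{F}_j\leq(1+\gamma)\big[(1-\e{F}_j)+N\e{F}_j\big].
\label{eq:oneblock}
\end{equation}

We choose $j$ uniformly and require the tests of all other block numbers to be passed:
\begin{equation}
\e{T}_k=\frac1N\sum_{j=1}^N\prod_p\e{G}^p_{kj}\prod_{l\neq j}(1-\e{F}_l)\geq0 .
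\label{eq:T}
\end{equation}
The factors in each term act on disjoint sets of laboratories. By Eq.~\eqref{eq:oneblock} and Lemma~\ref{lem:effects}(c),
\begin{equation}
\sum_k\lambda_k\e{T}_k\leq(1+\gamma)\Big[\prod_l(1-\e{F}_l)+\sum_j\e{F}_j\prod_{l\neq j}(1-\e{F}_l)\Big]\leq1+\gamma .
\label{eq:sound}
\end{equation}
The last inequality holds because the bracket is the probability that at most one of $N$ tests fails.

\bigskip
\noindent{\it Step 5: Completing the process and evaluating the joint operation}
\medskip

Let $a^p_k$ be the mean of $c(f^{km})$ in Eq.~\eqref{eq:G} under the prescribed operations. The pairs $(\sigma_{k'm'},x_{k'm'})$ of the other programs are independent samples from the distributions $f^\star(k',\cdot,\cdot)$. They are also independent of the input, the port and program $(k,m)$.

For $M$ samples from a distribution on $D(D+1)$ points, the mean $\ell_1$ error of the frequencies is at most $\sqrt{D(D+1)/M}$. This follows from the binomial variance and the Cauchy--Schwarz inequality. Leaving out one sample adds at most $1/M$. Hence
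\begin{equation}
1\geq a^p_k\geq1-K(D+1)M^{-1/4}-M^{-3/4}.
\end{equation}
Put $a_k=\prod_pa^p_k$. As $M\to\infty$, we have $a_k\to1$ and $\gamma\to0$. Fix $M$ so large that $(1-\delta)(1+\gamma)\leq\min_ka_k$. Then Eq.~\eqref{eq:sound} gives
\begin{equation}
\e{S}=(1-\delta)\sum_k\frac{\lambda_k}{a_k}\e{T}_k\leq1 .
\label{eq:S}
\end{equation}

We represent $\e{S}$ by a specific nonnegative array $w_{\rm s}$. For each $\e{G}^p_{kj}$, use the array in Eq.~\eqref{eq:G}, and in its term with index $m$ send $(j,k,m)$ to the exit laboratory of party $p$. For each $1-\e{F}_l$, use the array of the events in which the test is passed. Laboratories of block number $l$ that take no part in the chosen test receive a fixed context, and their outputs are ignored. The messages to the exit laboratories do not alter the effect.

By Eq.~\eqref{eq:S} and Lemma~\ref{lem:effects}(b), the effect $1-\e{S}$ has a nonnegative array on the laboratories other than the exit laboratories. Extend it to an array $w_{\rm f}$ by sending ``failure'' to every exit laboratory. The array
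\begin{equation}
w=w_{\rm s}+w_{\rm f}
\end{equation}
is nonnegative and has effect $1$. By Lemma~\ref{lem:effects}(a), it is a classical process.

It remains to insert the prescribed operations and $w_{\rm s}$ into Eq.~\eqref{eq:LOCP}. Consider the term with given $j$ and $k$. The blocks $l\neq j$ pass their tests with certainty and are discarded, so they contribute a factor $1$. Block $j$ is discarded too, so only the POVM of its logical outcome matters. By Step 1, this is the measurement of the Bell context. For one party, the programs other than $(k,m)$ contribute the factor $a^p_k$. For outcomes $y$ and $v$, the Kraus operator from the input to the selected memory register is
\begin{equation}
\big(D^{-1/2}A^p_kW_v^\dagger\big)\big(D^{-1}W_y\big),
\end{equation}
which equals $D^{-3/2}A^p_k$ when $v=y$. There are $D^2$ such pairs, and each has weight $D$. The party thus contributes the CP map $\rho\mapsto a^p_kA^p_k\rho A_k^{p\dagger}$, for every $j$ and $m$.

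The factors $a^p_k$ cancel $a_k$ in Eq.~\eqref{eq:S}. The map associated with success is therefore
\begin{equation}
\rho\mapsto(1-\delta)\sum_k\lambda_k\Big(\bigotimes_pA^p_k\Big)\rho\Big(\bigotimes_pA^p_k\Big)^\dagger=(1-\delta)\mathcal{M}(\rho),
\end{equation}
and Theorem~\ref{thm:main} is proven. \hfill$\square$

\section{Sequentially consistent processes of two parties}
\label{app:seq}

In this appendix, we prove Theorem~\ref{thm:seq}. The inductive filling of a table with prescribed marginals used below is close to an argument of von Stengel and Forges for two-player games \cite{vSF}.

A {\it history} of Alice is a list $\alpha=(i_1,o_1,\dots,i_t,o_t)$, possibly empty. It is {\it complete} if it covers all her rounds, and $\alpha io$ denotes its extension by one round. Bob's histories are denoted by $\beta$. A {\it schedule} $S$ assigns to each pair $(\alpha,\beta)$, not both complete, a party with an incomplete history and the next input of that party. For complete histories, let $w_S(\alpha,\beta)$ be $1$ if $S$ reaches $(\alpha,\beta)$ for some outputs, and $0$ otherwise.

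The parties can run a schedule by announcing all their outputs, so a mixture of schedules gives finite-round LOCC. Conversely, every finite-round LOCC protocol is described by a schedule, and every $w_S$ satisfies Eq.~\eqref{eq:seq}. Theorem~\ref{thm:seq} thus follows from the next statement.

\begin{proposition}
Every sequentially consistent array of two parties is a convex combination of arrays $w_S$.
\end{proposition}

\begin{proof}
Let $w$ be sequentially consistent. By the separating hyperplane theorem, it suffices to show that
\begin{equation}
w\cdot\phi\leq\max_S\,w_S\cdot\phi
\label{eq:goal}
\end{equation}
for every real function $\phi$ on pairs of complete histories. The dot denotes the sum of products over these pairs.

Extend $\phi$ to all pairs by the backward recursion
\begin{equation}
\phi(\alpha,\beta)=\max\Big\{\max_i\sum_o\phi(\alpha io,\beta),\ \max_{i'}\sum_{o'}\phi(\alpha,\beta i'o')\Big\},
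\label{eq:value}
\end{equation}
where an option is left out if its history is complete. Then $\phi(\emptyset,\emptyset)$ is the right side of Eq.~\eqref{eq:goal}. We construct a function $\psi\geq\phi$ with $\psi(\emptyset,\emptyset)=\phi(\emptyset,\emptyset)$ such that, for all possible extensions,
\begin{equation}
\sum_o\psi(\alpha io,\beta)=\psi(\alpha,\beta),\qquad\sum_{o'}\psi(\alpha,\beta i'o')=\psi(\alpha,\beta).
\label{eq:harmonic}
\end{equation}

First, let one history be empty. Given $\psi(\alpha,\emptyset)\geq\phi(\alpha,\emptyset)$ and an input $i$, the number $\psi(\alpha,\emptyset)-\sum_o\phi(\alpha io,\emptyset)$ is nonnegative by Eq.~\eqref{eq:value}. Add an equal share of it to each $\phi(\alpha io,\emptyset)$ to define $\psi(\alpha io,\emptyset)$. Define $\psi(\emptyset,\beta)$ in the same way.

Next, go through the pairs $(\alpha,\beta)$ of incomplete histories in order of increasing total length. For inputs $i$ and $i'$, the values $\psi(\alpha io,\beta)$ and $\psi(\alpha,\beta i'o')$ are already defined and satisfy Eq.~\eqref{eq:harmonic} at $(\alpha,\beta)$. The numbers
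\begin{equation}
\mu_o=\psi(\alpha io,\beta)-\sum_{o'}\phi(\alpha io,\beta i'o'),\qquad
\mu'_{o'}=\psi(\alpha,\beta i'o')-\sum_{o}\phi(\alpha io,\beta i'o')
\end{equation}
are therefore nonnegative, and both families have the same sum $\kappa$. Set
\begin{equation}
\psi(\alpha io,\beta i'o')=\phi(\alpha io,\beta i'o')+\mu_o\mu'_{o'}/\kappa,
\end{equation}
where the last term is $0$ if $\kappa=0$. Summing over $o'$ gives $\psi(\alpha io,\beta)$, and summing over $o$ gives $\psi(\alpha,\beta i'o')$. Every pair of nonempty histories is assigned a value exactly once, so this defines $\psi$ with the required properties.

Consider the space of functions $q$ on Alice's histories with $\sum_oq(\alpha io)=q(\alpha)$. Its strictly positive elements with $q(\emptyset)=1$ are the marginals of sequential behaviors. They span the space, since any element becomes positive when a large multiple of the uniform behavior is added. The same holds for Bob. By Eq.~\eqref{eq:harmonic}, $\psi$ lies in the tensor product of the two spaces. It is thus a real linear combination of products of sequential behaviors, with coefficients summing to $\psi(\emptyset,\emptyset)$.

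Equation~\eqref{eq:seq} now gives $w\cdot\psi=\psi(\emptyset,\emptyset)$. Since $w\geq0$ and $\psi\geq\phi$, we conclude that $w\cdot\phi\leq\phi(\emptyset,\emptyset)$, which is Eq.~\eqref{eq:goal}.
\end{proof}

\end{document}
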